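\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Counting Rational Subspaces in a Random Lattice and Optimal Moment Bounds on Grassmannians}
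\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for almost every lattice in $\R^n$, the true order of the error in Schmidt's 1968 count of rational $k$-dimensional subspaces of height at most $H$. For $2\le k\le n/2$ this order is $H^{n-1}$. There are $k-1$ non-zero secondary terms, and after they are removed the remainder is $O(H^{n/2+\varepsilon})$. We also extend Schmidt's 1960 counting theorem for arbitrary increasing families of sets from vectors to subspaces, with the optimal exponent. The counting functions have infinite variance. The main tool is a substitute for Rogers' second moment formula, valid for test functions with $k$ vanishing radial moments.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda$ be a unimodular lattice in $\R^n$, $n\ge3$, and let $N_k(\Lambda,H)$ be the number of primitive sublattices of $\Lambda$ of rank $k$ and covolume at most $H$. This is the number of rational points of height at most $H$ on a Grassmannian. By duality one may assume that $k\le n/2$. Schmidt \cite{Sch68} proved for $\Lambda=\Z^n$ that
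\begin{equation}\label{eqn:Schmidt}
N_k(\Lambda,H)=a_{n,k}H^n+O\big(H^{n-1/k}\big),
\end{equation}
with an explicit constant $a_{n,k}>0$. General lattices were treated by Thunder \cite{Thu} and Kim \cite{Kim1}. Franke, Manin, and Tschinkel \cite{FMT} obtained the main term on all flag varieties from the theory of Eisenstein series, and Horesh and Karasik \cite{HK} proved that the directions and shapes of the sublattices equidistribute. These results leave open how large the error in \eqref{eqn:Schmidt} really is. Very recently, Wurzinger \cite{Wur} found a secondary term for $k=2$ and $\Lambda=\Z^4$.

When $k=1$, much more is known for a typical lattice. Rogers' second moment formula \cite{Rog} shows that the variance of the number of lattice vectors in a set is at most a constant times its volume. From this, Schmidt \cite{Sch60} deduced that along \emph{any} increasing family of sets, the error in the count is almost surely of square-root size, up to logarithms.

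For $k\ge2$ this argument breaks down at the start, because the second moment is infinite (see Remark \ref{rem:infinite}). Mean value formulae for sublattices were studied by Kim \cite{Kim2}, and the integrability of such counting functions by Pfitscher \cite{Pfi}. Almost sure counting theorems for the particular regions which arise in Diophantine approximation on Grassmannians are proved in \cite{Pfi} and by Pfitscher and Yu \cite{PY}. In this paper we find the order of the error in \eqref{eqn:Schmidt} for almost every lattice and all $k$ and $n$, and we prove the counting theorem for arbitrary sets with the best possible exponent. We start with the notation.

\subsection{The Pl\"ucker Cone and the Space of Lattices}
Let $G=\SL_n(\R)$, and let $\cL_n=G/\SL_n(\Z)$ be the space of unimodular lattices, with its invariant probability measure $\mu$. The \emph{Pl\"ucker cone} is
\[
\cC=\{\mathbf v_1\wedge\dots\wedge\mathbf v_k\ne0:\mathbf v_i\in\R^n\}/\{\pm1\}.
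\]
The group $G$ acts transitively on $\cC$. We write $|\omega|$ for the Euclidean norm, and we identify $\{\omega\in\cC:|\omega|=1\}$ with the Grassmannian $\Gr$, which carries the $\SO(n)$-invariant probability measure $\sigma$.

The wedge product of a basis of a rank $k$ lattice $L\subseteq\R^n$ is a point $\omega_L\in\cC$, and $|\omega_L|$ is the covolume of $L$. Put
\[
\cP(\Lambda)=\{\omega_W: W\subseteq\Lambda\text{ primitive of rank }k\},\qquad
m(B)=\int_{\cL_n}\#\big(\cP(\Lambda)\cap B\big)\,d\mu(\Lambda).
\]
As we recall in \S\ref{sec:Capelli}, $m$ is a $G$-invariant measure on $\cC$, and in polar coordinates $\omega=r\theta$ it is a positive multiple of $r^{n-1}dr\,d\sigma(\theta)$.

Throughout the paper, $n\ge3$ and $1\le k\le n/2$. The statements for rank $n-k$ follow by applying the Hodge star and passing to the dual lattice. All implied constants may depend on $n$, and all sets and functions are Borel measurable.

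\subsection{Main Results}
Our first result is an asymptotic expansion of $N_k$, down to the square root of the main term.

\begin{theorem}\label{thm:Ball}
There are real-analytic functions $c_1,\dots,c_{k-1}$ on $\cL_n$, each non-zero almost everywhere, such that for almost every $\Lambda\in\cL_n$ and every $\varepsilon>0$,
\[
N_k(\Lambda,H)=a_{n,k}H^n+\sum_{j=1}^{k-1}c_j(\Lambda)H^{n-j}+O_{\Lambda,\varepsilon}\big(H^{n/2}(\log H)^{3/2+\varepsilon}\big)\qquad(H\ge2).
\]
In particular, if $k\ge2$, then for almost every $\Lambda$ the error in \eqref{eqn:Schmidt} is asymptotic to a non-zero multiple of $H^{n-1}$.
\end{theorem}

The functions $c_j$ are the residues given in \eqref{eqn:cj}. An expansion of the same shape holds for the dilates of any star body of finite measure, with no regularity assumption (Theorem \ref{thm:Star}). For general sets we prove the following.

\begin{theorem}\label{thm:Sets}
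Let $(B_t)_{t\ge0}$ be an increasing family of subsets of $\cC$ of finite measure $V_t=m(B_t)$, with $V_t\to\infty$. Then for almost every $\Lambda\in\cL_n$,
\[
\#\big(\cP(\Lambda)\cap B_t\big)=V_t+O_\Lambda\big(V_t^{1-1/n}(\log V_t)^3\big)\qquad(t\to\infty).
\]
\end{theorem}

If $k\ge2$, then by Theorem \ref{thm:Ball} the exponent $1-1/n$ cannot be lowered, even for balls. This is in contrast with the exponent $1/2$ for $k=1$. Both theorems are deduced from moment bounds for the following transform.

\begin{definition}[Siegel Transform]
For $f\in L^1(\cC,m)$ and $\Lambda\in\cL_n$, let
\[
\widehat f(\Lambda)=\sum_{\omega\in\cP(\Lambda)}f(\omega).
\]
By the definition of $m$, the sum converges absolutely almost everywhere, $\|\widehat f\|_1\le\|f\|_1$, and $\int\widehat f\,d\mu=\int f\,dm$.
\end{definition}

\begin{theorem}\label{thm:Lp}
Let $p_0=n/(n-1)$. For $1\le p<p_0$ and $f\in L^1(\cC)\cap L^p(\cC)$,
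\[
\Big\|\widehat f-\int_{\cC} f\,dm\Big\|_{L^p(\cL_n)}\ll\frac1{p_0-p}\,\|f\|_{L^p(\cC)}.
\]
If $k\ge2$ and $p\ge p_0$, then the left hand side is not bounded by any constant multiple of $\|f\|_p$.
\end{theorem}

\begin{remark}\label{rem:infinite}
Let $k\ge2$. Consider the lattices which have a primitive vector $\mathbf v$ of length about $\varepsilon$, with the shape of $\Lambda/\Z\mathbf v$ in a fixed compact set of positive measure. They form a set of measure $\asymp\varepsilon^n$. Counting sublattices of rank $k-1$ in the quotient shows that $\gg\varepsilon^{k-n}$ primitive rank $k$ sublattices of covolume at most $1$ contain $\mathbf v$. Since $2(n-k)\ge n$, the function $N_k(\cdot,1)$ is not square integrable. Thus there is no variance bound for indicator functions of balls.
\end{remark}

The key observation is that this divergence disappears under $k$ linear conditions on each ray. A function on $\cC$ has \emph{bounded support} if it vanishes for large $|\omega|$.

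\begin{definition}[Balanced Functions]
A function $f\in L^2(\cC)$ with bounded support is \emph{balanced} if for almost every $\theta\in\Gr$,
\[
\int_0^\infty f(r\theta)\,r^{n-j}\,\frac{dr}r=0\qquad(j=0,\dots,k-1).
\]
These integrals converge absolutely for almost every $\theta$, since $n-j>n/2$.
\end{definition}

\begin{theorem}[Rogers' Formula on the Pl\"ucker Cone]\label{thm:Rogers}
Let $f$ be balanced. If $2k<n$, then
\[
\int_{\cL_n}|\widehat f|^2\,d\mu=\int_{\cC}|f|^2\,dm.
\]
If $2k=n$, then $\|\widehat f\|_2\ll\|f\|_2$.
\end{theorem}

To prove this, we lift $f$ to the space of $n\times k$ matrices and apply a Capelli operator, which annihilates the off-diagonal terms in Rogers' formula. The idea of removing the degenerate terms of a theta series with an invariant differential operator goes back to Selberg and Maass \cite{Maa}, and it underlies the regularized Siegel--Weil formula of Kudla and Rallis \cite{KR}. For $2k=n$ we also use Langlands' spectral theory \cite{Lan}. For related uses of Eisenstein series, see the second moment formula of Kelmer and Yu \cite{KY} and the local $L^2$-bounds of Jana and Kamber \cite{JK}.

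\begin{remark}
Theorem \ref{thm:Ball} makes no assertion about an individual lattice such as $\Z^n$. We also do not claim that its final remainder $H^{n/2+\varepsilon}$ is optimal. That remainder matches Schmidt's almost sure bound for $k=1$.
\end{remark}

\subsection{Structure of the Paper}
In \S\ref{sec:Capelli}, we relate balanced functions to the Capelli operator and use it to continue the relevant zeta functions. In \S\ref{sec:Rogers}, we prove Theorem \ref{thm:Rogers} and the inequality in Theorem \ref{thm:Lp}. In \S\ref{sec:Counting}, we deduce Theorems \ref{thm:Ball} and \ref{thm:Sets}, and show that the range in Theorem \ref{thm:Lp} is sharp. The non-vanishing of the coefficients $c_j$ is postponed to \S\ref{sec:Nonvanishing}.

\section{The Capelli Operator and Koecher's Zeta Function}\label{sec:Capelli}

\subsection{Mean Values}
We regard an $r$-tuple of vectors in $\R^n$ as an $n\times r$ matrix. A tuple in $\Lambda^r$ is \emph{primitive} if it extends to a basis of $\Lambda$. We use the following known results.

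\begin{theorem}[{\cite{Sie,Rog,Sch58}}]\label{thm:Siegel}
Let $1\le r\le n-1$. For every integrable $\Phi$ on $M_{n\times r}(\R)$,
\[
\int_{\cL_n}\sum_{Y\in\Lambda^r\text{ primitive}}\Phi(Y)\,d\mu(\Lambda)=b_r\int_{M_{n\times r}(\R)}\Phi(Y)\,dY,\qquad b_r=\prod_{i=0}^{r-1}\zeta(n-i)^{-1}.
\]
Moreover, $\int_{\cL_n}\#(\Lambda\cap U)^r\,d\mu(\Lambda)<\infty$ for every bounded set $U\subseteq\R^n$.
\end{theorem}

\begin{theorem}[{\cite{Sch68,HK}}]\label{thm:Equi}
As $H\to\infty$, we have $N_k(\Z^n,H)\sim a_{n,k}H^n$, and the directions $\omega/|\omega|$ of the points $\omega\in\cP(\Z^n)$ with $|\omega|\le H$ become equidistributed with respect to $\sigma$.
\end{theorem}

Let $M=M_{n\times k}(\R)$, let $M^\circ\subseteq M$ be the set of matrices of rank $k$, and let $\pi:M^\circ\to\cC$ be the wedge product of the columns. This is a principal bundle for the right action of
\[
\sS=\{h\in\GL_k(\R):|\det h|=1\}.
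\]
Fix a fundamental domain $\fD$ for $\GL_k(\Z)\backslash\sS$, and normalize the Haar measure $dh$ so that $\fD$ has volume one. Define
\[
(\pi_*F)(\pi(X))=\int_{\sS}F(Xh)\,dh.
\]
A partition of unity shows that $\pi_*$ maps $C_c^\infty(M^\circ)$ onto $C_c^\infty(\cC)$. The bases of a rank $k$ lattice $L$ form one $\GL_k(\Z)$-orbit, so
\begin{equation}\label{eqn:unfold}
(\pi_*F)(\omega_L)=\int_{\fD}\ \sum_{X\text{ basis of }L}F(Xh)\,dh.
\end{equation}
Summing over the primitive $L\subseteq\Lambda$ and applying Theorem \ref{thm:Siegel}, we obtain
\begin{equation}\label{eqn:measure}
\int_{\cC}\pi_*F\,dm=b_k\int_MF(X)\,dX.
\end{equation}
Thus $m$ is a $G$-invariant Radon measure. Since $\pi(t^{1/k}X)=t\pi(X)$, it satisfies $m(tB)=t^nm(B)$, which gives the polar form stated in the introduction. By Theorem \ref{thm:Equi}, there is therefore a constant $b>0$ such that
\begin{equation}\label{eqn:equi}
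\lim_{T\to\infty}T^{-n}\sum_{\omega\in\cP(\Lambda)}f(\omega/T)=b\int_{\cC} f\,dm\qquad\big(f\in C_c(\cC)\big)
\end{equation}
for $\Lambda=\Z^n$. Replacing $f$ by $f\circ g$ gives \eqref{eqn:equi} for every $\Lambda=g\Z^n$.

\subsection{Dilations}
For a function $f$ on $\cC$, write
\[
\delta_tf(\omega)=f(t\omega),\qquad Ef=\frac{d}{dt}\Big|_{t=1}\delta_tf,\qquad f_s(\omega)=\int_0^\infty f(t\omega)\,t^s\,\frac{dt}t.
\]
These operations commute with $G$, and $\|\delta_tf\|_p=t^{-n/p}\|f\|_p$. The function $f_s$ is homogeneous of degree $-s$. Put
\[
D=\prod_{j=0}^{k-1}(E+n-j),\qquad P(s)=\prod_{j=0}^{k-1}(n-j-s).
\]
For $g\in C_c^\infty(\cC)$, integration by parts gives $(Dg)_s=P(s)g_s$. Hence $Dg$ is balanced. The next lemma is a converse.

\begin{lemma}\label{lem:approx}
Every balanced function is a limit, in $L^1$ and $L^2$ simultaneously, of functions $Dg$ with $g\in C_c^\infty(\cC)$. The functions $g$ may be taken to be $\SO(n)$-finite.
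\end{lemma}

\begin{proof}
All functions below are supported in a fixed ball, so it suffices to approximate in $L^2$. Convolution with an approximate identity in $C_c^\infty(G)$ preserves balanced functions and makes them smooth. We may therefore assume that the balanced function $f$ is smooth.

Let $c=n$. Since $f_c=0$, we have almost everywhere
\[
u:=-\int_1^\infty t^c\delta_tf\,\frac{dt}t=\int_0^1t^c\delta_tf\,\frac{dt}t.
\]
The first expression shows that $u$ is smooth, has bounded support, and satisfies $(E+c)u=f$. The second shows that $u\in L^2$, because $c>n/2$, and that $u_{c'}=f_{c'}/(c-c')$ for $n/2<c'<c$. So the moments of $u$ at $n-1,\dots,n-k+1$ vanish, and we can repeat the construction with $c=n-1,\dots,n-k+1$ in turn. This produces a smooth $g$ with bounded support such that $Dg=f$ and $E^ig\in L^2$ for $0\le i\le k$.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $g^\varepsilon(\omega)=\chi(|\omega|/\varepsilon)g(\omega)$ lies in $C_c^\infty(\cC)$. By the Leibniz rule,
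\[
|Dg^\varepsilon-f|\ll\mathbf 1_{\{|\omega|\le2\varepsilon\}}\sum_{i=0}^k|E^ig|,
\]
which tends to zero in $L^2$. Finally, convolve $g^\varepsilon$ with an approximate identity on $\SO(n)$ which consists of matrix coefficients of finite-dimensional representations. This operation commutes with $D$.
\end{proof}

\subsection{The Capelli Operator}
For $I\subseteq\{1,\dots,n\}$ with $\#I=k$, let $X_I$ be the submatrix of $X\in M$ with rows in $I$, and let $\partial_I$ be the corresponding matrix of partial derivatives. Define
\[
\Omega F=\sum_{\#I=k}\det(\partial_I)\big(\det(X_I)\,F\big).
\]
We denote the Fourier transform on $M$ by $\cF$.

\begin{lemma}\label{lem:Capelli}
Let $F_0\in C_c^\infty(M^\circ)$ and $F=\Omega F_0$. Then
\begin{enumerate}
\item\label{item:push} $\pi_*F=D(\pi_*F_0)$;
\item\label{item:Fourier} $\cF F$ vanishes on all matrices of rank less than $k$;
\item\label{item:line} $\int_{\R^n}F(X+\mathbf y\xi)\,d\mathbf y=0$ for every $X\in M$ and every non-zero row vector $\xi\in\R^k$.
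\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\cC)$ and $\Phi=\varphi\circ\pi$. Fix $X\in M^\circ$, and let $A$ be a variable $k\times k$ matrix near the identity. The chain rule and the Cauchy--Binet formula give
\[
\sum_I\det(X_I)\big(\det(\partial_I)\Phi\big)(X)=\det(\partial_A)\Phi(XA)\big|_{A=\mathrm{Id}}=\det(\partial_A)\,\varphi\big(\det A\cdot\pi(X)\big)\big|_{A=\mathrm{Id}}.
\]
Cayley's identity (see \cite{CSS}) states that $\det(\partial_A)(\det A)^s=s(s+1)\cdots(s+k-1)(\det A)^{s-1}$. Hence
\[
\det(\partial_A)\,u(\det A)\big|_{A=\mathrm{Id}}=\prod_{j=0}^{k-1}\Big(t\frac d{dt}+j\Big)u\,\Big|_{t=1}
\]
for all polynomials $u$. The same holds for all smooth $u$, since both sides depend only on the $k$-jet of $u$ at $1$. Integrating by parts and using \eqref{eqn:measure} twice, we get
\[
\int_{\cC}\varphi\cdot\pi_*F\,dm=(-1)^k\int_{\cC}\Big(\prod_{j=0}^{k-1}(E+j)\varphi\Big)\pi_*F_0\,dm.
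\]
The formal adjoint of $E$ with respect to $m$ is $-E-n$, and \eqref{item:push} follows.

The function $\cF F(Y)$ is a sum of multiples of the minors $\det(Y_I)$, which gives \eqref{item:Fourier}. By Fourier inversion, the integral in \eqref{item:line} is determined linearly by the restriction of $\cF F$ to the subspace $\{Y:Y\xi^{\mathsf T}=0\}$. This restriction vanishes by \eqref{item:Fourier}.
\end{proof}

\subsection{Zeta Functions}
For a continuous function $\psi$ on $\Gr$, define the Eisenstein series and Koecher's zeta function by
\[
\mathcal E(\Lambda,\psi,s)=\sum_{\omega\in\cP(\Lambda)}\psi\Big(\frac\omega{|\omega|}\Big)|\omega|^{-s},\qquad Z_k(\Lambda,s)=\sum_{L\subseteq\Lambda}|\omega_L|^{-s},
\]
where $L$ runs over \emph{all} sublattices of rank $k$. The Dirichlet series which counts subgroups of $\Z^k$ by their index is $\zeta_k(s)=\prod_{j=0}^{k-1}\zeta(s-j)$. Therefore
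\begin{equation}\label{eqn:ZE}
Z_k(\Lambda,s)=\zeta_k(s)\,\mathcal E(\Lambda,1,s).
\end{equation}
By Theorem \ref{thm:Equi}, these series converge absolutely for $\Re s>n$, locally uniformly in $(\Lambda,s)$. The last assertion of the next lemma is classical \cite{Koe,Maa}.

\begin{lemma}\label{lem:zeta}
Let $f=Dg$ with $g\in C_c^\infty(\cC)$. Then $\zeta_k(s)\mathcal E(\Lambda,f_s|_{\Gr},s)$ extends to a continuous function of $(\Lambda,s)\in\cL_n\times\mathbb C$, which is entire in $s$ and decays faster than any power of $|\Im s|$ in vertical strips. In particular, $P(s)Z_k(\Lambda,s)$ extends to a continuous function which is entire in $s$.
\end{lemma}

\begin{proof}
Write $g=\pi_*F_0$ and $F=\Omega F_0$, so that $f=\pi_*F$. By \eqref{eqn:unfold} and Poisson summation,
\[
\Theta_f(t):=\sum_{L\subseteq\Lambda}f(t\omega_L)=\int_{\fD}\sum_{X\in\Lambda^k}F(t^{1/k}Xh)\,dh=t^{-n}\int_{\fD}\sum_{Y\in(\Lambda^*)^k}\cF F(t^{-1/k}Yh^{-\mathsf T})\,dh.
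\]
Only matrices $Y$ of rank $k$ contribute, by Lemma \ref{lem:Capelli}\eqref{item:Fourier}. The map $h\mapsto h^{-\mathsf T}$ preserves $dh$ and takes $\fD$ to a fundamental domain. Hence
\[
|\Theta_f(t)|\le t^{-n}\sum_{L\subseteq\Lambda^*}\big(\pi_*|\cF F|\big)(\omega_L/t).
\]
Every $\omega\in\cC$ equals $\pi(|\omega|^{1/k}Y_0)$ for some $Y_0$ with orthonormal columns, and then $\|Y_0h\|=\|h\|$ in the Hilbert--Schmidt norm. Moreover, $\cF F$ is a Schwartz function, and $\int_{\sS}\|h\|^{-A}dh<\infty$ for large $A$. It follows that $\pi_*|\cF F|(\omega)\ll_{F,A}|\omega|^{-A}$ for all large $A$. Thus $\Theta_f(t)$ decays faster than any power of $t$ as $t\to0$. It also vanishes for large $t$, and both statements are locally uniform in $\Lambda$.

Consequently, $\int_0^\infty\Theta_f(t)t^s\,dt/t$ is jointly continuous and entire. For $\Re s>n$ it equals
\[
\sum_{L\subseteq\Lambda}f_s(\omega_L)=\zeta_k(s)\mathcal E(\Lambda,f_s|_{\Gr},s).
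\]
Since $t\Theta_f'=\Theta_{Ef}$ and $Ef=D(Eg)$, repeated integration by parts gives the decay in vertical strips.

If $g(\omega)=w(|\omega|)$, then the function just obtained is $P(s)Z_k(\Lambda,s)\int_0^\infty w(t)t^s\,dt/t$. We can choose $w$ so that the last factor is non-zero at any prescribed $s$.
\end{proof}

\section{Rogers' Formula on the Pl\"ucker Cone}\label{sec:Rogers}

It suffices to prove Theorem \ref{thm:Rogers} for $f=Dg$, where $g\in C_c^\infty(\cC)$ is $\SO(n)$-finite. Indeed, take an approximating sequence from Lemma \ref{lem:approx}. Its Siegel transforms converge in $L^1$, and by the special case they form a Cauchy sequence in $L^2$, so the conclusion passes to the limit.

\subsection{Second Moment Below the Middle Rank}

\begin{proof}[Proof of Theorem \ref{thm:Rogers} for $2k<n$]
Write $f=Dg=\pi_*F$, with $F=\Omega F_0$ as in Lemma \ref{lem:Capelli}.

\begin{claim}\label{claim:off}
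For all $h,h'\in\sS$,
\[
\int_{\cL_n}\sum_{X,X'}F(Xh)\overline{F(X'h')}\,d\mu(\Lambda)=0,
\]
where the sum is over pairs of primitive $k$-tuples in $\Lambda$ which span different subspaces.
\end{claim}

\begin{proof}
For $h,h'$ in a compact set, the sum of the absolute values is at most $\|F\|_\infty^2\#(\Lambda\cap U)^{2k}$, where $U$ is a fixed bounded set. This is integrable by Theorem \ref{thm:Siegel}, since $2k\le n-1$. We may therefore split the pairs in $\Z^n$ into $\SL_n(\Z)$-orbits and integrate one orbit at a time.

Let the $n\times2k$ integer matrix $(X,X')$ have rank $r$, so that $k<r\le n-1$. Choose a basis $Y_0$ of the primitive lattice spanned by its columns over $\R$. Then $(X,X')=Y_0(B,B')$, where $B,B'$ are $r\times k$ integer matrices and $(B,B')$ has rank $r$. The group $\SL_n(\Z)$ is transitive on primitive $r$-tuples, so $Y\mapsto Y(B,B')$ is a bijection from these tuples onto the orbit. By Theorem \ref{thm:Siegel}, the orbit contributes
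\begin{equation}\label{eqn:orbit}
b_r\int_{M_{n\times r}(\R)}F(YBh)\overline{F(YB'h')}\,dY.
\end{equation}
Since $r>k$, there is a non-zero row vector $u\in\R^r$ with $uB'=0$. Since $(B,B')$ has rank $r$, we have $uB\ne0$. Replacing $Y$ by $Y+\mathbf yu$, with $\mathbf y\in\R^n$, leaves the second factor in \eqref{eqn:orbit} unchanged, and translates the argument of the first by $\mathbf y(uBh)$. Integrate first along these translations. By Lemma \ref{lem:Capelli}\eqref{item:line}, the result is zero.
\end{proof}

For a relatively compact set $\mathfrak A\subseteq\fD$, put
\[
\varphi_{\mathfrak A}(W)=\int_{\mathfrak A}\ \sum_{X\text{ basis of }W}F(Xh)\,dh,\qquad u_{\mathfrak A}(\Lambda)=\sum_W\varphi_{\mathfrak A}(W),
\]
where $W$ runs over the primitive rank $k$ sublattices of $\Lambda$. Integrate Claim \ref{claim:off} over $\mathfrak A\times\mathfrak A$, which is permitted by the bound at the start of its proof. We obtain
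\begin{equation}\label{eqn:diag}
\int_{\cL_n}|u_{\mathfrak A}|^2\,d\mu=\int_{\cL_n}\sum_W|\varphi_{\mathfrak A}(W)|^2\,d\mu.
\end{equation}
By \eqref{eqn:unfold}, we have $|\varphi_{\mathfrak A}(W)|\le(\pi_*|F|)(\omega_W)$, and $\pi_*|F|$ is bounded with compact support.

Let $\mathfrak A_i$ increase to $\fD$. Then $\varphi_{\mathfrak A_i}(W)\to f(\omega_W)$, and $u_{\mathfrak A_i}\to\widehat f$ pointwise. Applying \eqref{eqn:diag} to the sets $\mathfrak A_{i'}\setminus\mathfrak A_i$ and using dominated convergence, we see that $(u_{\mathfrak A_i})$ is a Cauchy sequence in $L^2$. Passing to the limit in \eqref{eqn:diag} gives
\[
\int_{\cL_n}|\widehat f|^2\,d\mu=\int_{\cL_n}\sum_W|f(\omega_W)|^2\,d\mu=\int_{\cC}|f|^2\,dm.\qedhere
\]
\end{proof}

\subsection{Second Moment in the Middle Rank}
If $2k=n$, then Theorem \ref{thm:Siegel} does not cover all pairs of $k$-tuples. We use instead the following consequence of Langlands' spectral decomposition.

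\begin{theorem}[{\cite{Lan}, see \cite[Theorem 7.2]{Art}}]\label{thm:Langlands}
Let $\mathcal V$ be a finite-dimensional $\SO(n)$-invariant space of smooth functions on $\Gr$. For $\psi\in\mathcal V$, the series $\mathcal E(\Lambda,\psi,s)$ continues meromorphically to $\mathbb C$ and has no pole on $\Re s=n/2$. For every bounded, compactly supported $\phi:\R\to\mathcal V$,
\[
\int_{\cL_n}\Big|\int_\R\mathcal E\Big(\Lambda,\phi(\tau),\frac n2+i\tau\Big)d\tau\Big|^2d\mu(\Lambda)\ll\int_\R\|\phi(\tau)\|_{L^2(\sigma)}^2\,d\tau,
\]
where the implied constant depends only on $n$.
\end{theorem}

Here $\mathcal E$ is the Eisenstein series induced from the constant function on the Levi subgroup of type $(k,n-k)$, and $\Re s=n/2$ is its unitary axis. The cited theorem gives an isometry on families which are symmetric under the intertwining operators. These operators are unitary on the axis, so the inequality follows by symmetrizing $\phi$.

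\begin{proof}[Proof of Theorem \ref{thm:Rogers} for $2k=n$]
Let $f=Dg$ with $g\in C_c^\infty(\cC)$ and $\SO(n)$-finite. All the functions $f_s|_{\Gr}$ lie in one finite-dimensional space $\mathcal V$. By Mellin inversion,
\[
\widehat f(\Lambda)=\frac1{2\pi i}\int_{\Re s=n+1}\mathcal E(\Lambda,f_s|_{\Gr},s)\,ds.
\]
The function $1/\zeta$ is holomorphic and polynomially bounded on $\Re s\ge1$, so the same holds for $1/\zeta_k$ on $\Re s\ge k$. By Lemma \ref{lem:zeta}, we may move the contour to $\Re s=k=n/2$, where the integral still converges absolutely. Apply Theorem \ref{thm:Langlands} to the part $|\Im s|\le T$, and let $T\to\infty$. Fatou's lemma and Plancherel's theorem on each ray give
\[
\|\widehat f\|_2^2\ll\int_\R\big\|f_{n/2+i\tau}\big\|_{L^2(\sigma)}^2\,d\tau\ll\|f\|_2^2.\qedhere
\]
\end{proof}

\subsection{Moments of Order $p$}
We balance an arbitrary function by means of the Hardy operator
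\[
\mathcal If=\int_1^\infty\delta_tf\,\frac{dt}t,\qquad\text{for which}\quad\|\mathcal If\|_p\le\frac pn\|f\|_p\quad(1\le p<\infty).
\]
Define
\begin{equation}\label{eqn:kappa}
\kappa=\prod_{j=0}^{k-1}\big(1-(n-j)\mathcal I\big).
\end{equation}

\begin{proposition}\label{prop:kappa}
For $1\le p\le2$ and $f\in L^1\cap L^p$, we have $\|\widehat{\kappa f}\|_p\ll\|f\|_p$.
\end{proposition}

\begin{proof}
For $p=1$, both $\kappa$ and the Siegel transform are bounded. Let $f\in L^2$ have bounded support. Then so does $\mathcal If$, and Fubini's theorem gives $(\mathcal If)_c=f_c/c$ for $c>n/2$. Hence $\kappa f$ is balanced, and Theorem \ref{thm:Rogers} gives $\|\widehat{\kappa f}\|_2\ll\|\kappa f\|_2\ll\|f\|_2$. This extends to $L^1\cap L^2$ by truncation. The Riesz--Thorin theorem gives the remaining values of $p$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:Lp}]
The case $p=1$ is trivial. By interpolation, we may assume that $(1+p_0)/2\le p<p_0$.

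For $j\ge1$, the operator $(n-j)\mathcal I$ has norm less than one on both $L^1$ and $L^p$. So the factors of \eqref{eqn:kappa} with $j\ge1$ can be inverted on $L^1\cap L^p$ by Neumann series. On $L^p$, the inverse has norm at most $(1-p/p_0)^{-1}$ for $j=1$, and at most $n-1$ for $j\ge2$. Proposition \ref{prop:kappa} therefore gives
\begin{equation}\label{eqn:onefactor}
\big\|\big((1-n\mathcal I)u\big)^{\wedge}\big\|_p\ll\frac{\|u\|_p}{p_0-p}\qquad(u\in L^1\cap L^p).
\end{equation}

Let $f\in C_c^\infty(\cC)$ and $g=\int_1^2t^n\delta_tf\,dt/t$. Since $\mathcal IEg=-g$, we have
\[
(1-n\mathcal I)Eg=(E+n)g=2^n\delta_2f-f.
\]
The second equality also shows that $\|Eg\|_p\ll\|f\|_p$. By \eqref{eqn:onefactor},
\begin{equation}\label{eqn:step}
\big\|(2^n\delta_2f-f)^{\wedge}\big\|_p\ll\frac{\|f\|_p}{p_0-p}.
\end{equation}
Put $f^{(i)}(\omega)=2^{-in}f(\omega/2^i)$. Then $2^n\delta_2f^{(i+1)}=f^{(i)}$ and $\|f^{(i)}\|_p=2^{-in(1-1/p)}\|f\|_p$. Apply \eqref{eqn:step} to each $f^{(i+1)}$ and sum the geometric series. We find that $\widehat f-\widehat{f^{(i)}}$ converges in $L^p(\cL_n)$ to a function of norm $\ll\|f\|_p/(p_0-p)$.

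By \eqref{eqn:equi}, the limit is $\widehat f-b\int f\,dm$. Every $\widehat f-\widehat{f^{(i)}}$ has mean zero, so the limit has mean zero as well, and therefore $b=1$. This proves the inequality for $f\in C_c^\infty(\cC)$. The general case follows by approximation in $L^1\cap L^p$.
\end{proof}

Note that $b=1$ means that $a_{n,k}=m\{\omega:|\omega|\le1\}$.

\section{Almost Sure Counting}\label{sec:Counting}

\subsection{Discrepancy Bounds}
We pass from moments to almost sure estimates by the dyadic method of Rademacher and Menshov, as in \cite{Sch60}.

\begin{lemma}\label{lem:max}
Let $p\ge1$, and let $\Phi_0=0,\Phi_1,\dots,\Phi_{2^\ell}$ be functions on $\cL_n$ such that $\|\Phi_v-\Phi_u\|_p\le A(v-u)^{1/p}$ whenever $u\le v$. Then
\[
\Big\|\max_{v\le2^\ell}|\Phi_v|\Big\|_p\le A(\ell+1)2^{\ell/p}.
\]
\end{lemma}

\begin{proof}
Each interval $(0,v]$ is a disjoint union of dyadic intervals of distinct lengths. Hence
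\[
\max_{v\le2^\ell}|\Phi_v|\le\sum_{i=0}^\ell\Big(\sum_{0\le u<2^{\ell-i}}\big|\Phi_{(u+1)2^i}-\Phi_{u2^i}\big|^p\Big)^{1/p},
\]
and each term of the outer sum has $L^p$-norm at most $A2^{\ell/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sets}]
The measure $m$ has no atoms. We can therefore interpolate the family $(B_t)$ by sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ with $m(A_v)=v$, in such a way that
\begin{equation}\label{eqn:sandwich}
A_{v-1}\subseteq B_t\subseteq A_v\qquad\text{whenever }v-1<V_t\le v.
\end{equation}
To do so, choose $A_v$ inductively between $A_{v-1}\cup\bigcup_{V_t\le v}B_t$ and $\bigcap_{V_t>v}B_t$.

Put $\Phi_v=\widehat{\mathbf 1_{A_v}}-v$. For large $\ell$, let $p=p_0-1/\ell$. Theorem \ref{thm:Lp}, applied to the indicator function of $A_v\setminus A_u$, verifies the hypothesis of Lemma \ref{lem:max} with $A\ll\ell$. Since $2^{\ell/p}\ll2^{\ell/p_0}$, Markov's inequality gives
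\[
\mu\Big\{\max_{v\le2^\ell}|\Phi_v|>\ell^32^{\ell/p_0}\Big\}\ll\ell^{-p}\le\ell^{-(1+p_0)/2}.
\]
This is summable in $\ell$. By the Borel--Cantelli lemma, $\Phi_v(\Lambda)\ll_\Lambda v^{1-1/n}(\log v)^3$ for almost every $\Lambda$. The theorem follows from \eqref{eqn:sandwich}.
\end{proof}

\subsection{Dilates of a Star Body}
A \emph{star body} is a set $B=\{\omega\in\cC:\rho(\omega)\le1\}$, where $\rho:\cC\to(0,\infty]$ satisfies $\rho(t\omega)=t\rho(\omega)$ for $t>0$.

\begin{theorem}\label{thm:Star}
Let $B$ be a star body with $0<m(B)<\infty$. For almost every $\Lambda\in\cL_n$, there are real numbers $c_j(\Lambda,B)$ such that for every $\varepsilon>0$ and $H\ge2$,
\[
\#\big(\cP(\Lambda)\cap HB\big)=m(B)H^n+\sum_{j=1}^{k-1}c_j(\Lambda,B)H^{n-j}+O_{\Lambda,B,\varepsilon}\big(H^{n/2}(\log H)^{3/2+\varepsilon}\big).
\]
\end{theorem}

Fix $\varepsilon>0$ and write $R(H)=H^{n/2}(\log H)^{3/2+\varepsilon}$. For a locally bounded function $u$ on $(0,\infty)$ which vanishes near $0$, put $\mathcal Ju(H)=\int_0^Hu(x)\,dx/x$.

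\begin{lemma}\label{lem:ODE}
Let $u$ be as above, let $c>n/2$, and let $w=u-c\mathcal Ju$. Suppose that for $H\ge2$, the function $w(H)$ is a linear combination of powers $H^{e_1},\dots,H^{e_r}$, with all $e_i\ne c$, up to an error $O(R(H))$. Then $u(H)$ is a linear combination of $H^{e_1},\dots,H^{e_r},H^c$, up to an error $O(R(H))$.
\end{lemma}

\begin{proof}
The derivative of $H^{-c}\mathcal Ju(H)$ is $H^{-c-1}w(H)$ almost everywhere. Hence
\[
u(H)=w(H)+cH^c\int_0^Hw(x)\,x^{-c-1}\,dx.
\]
The range $x\le2$ contributes a constant to the integral, and a power $x^{e_i}$ contributes a constant plus a multiple of $H^{e_i-c}$. Since $c>n/2$, the integral of the error term converges at infinity. It therefore contributes a constant plus $O(H^{-c}R(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Star}]
Let $N(H)=\#(\cP(\Lambda)\cap HB)$. For almost every $\Lambda$, this function is finite and vanishes near $0$, and $N(H)\ll_\Lambda H^n$ by Theorem \ref{thm:Sets}. Since $\mathcal I\mathbf 1_{HB}=\int_0^H\mathbf 1_{xB}\,dx/x$, we have
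\begin{equation}\label{eqn:Psi}
\Psi(H):=\widehat{\kappa\mathbf 1_{HB}}(\Lambda)=\Big(\prod_{j=0}^{k-1}\big(1-(n-j)\mathcal J\big)N\Big)(H).
\end{equation}
Define $H_v$ by $m(B)H_v^n=v$. By Proposition \ref{prop:kappa}, the functions $\Phi_v=\Psi(H_v)$ satisfy the hypothesis of Lemma \ref{lem:max} with $p=2$ and $A\ll1$. Thus
\[
\mu\Big\{\max_{v\le2^\ell}|\Psi(H_v)|>\ell^{3/2+\varepsilon}2^{\ell/2}\Big\}\ll\ell^{-1-2\varepsilon}.
\]
By the Borel--Cantelli lemma, $\Psi(H_v)\ll R(H_v)$ as $v\to\infty$, for almost every $\Lambda$. Fix such a lattice.

Let $H_v\le H\le H_{v+1}$. For $1\le i\le k$ we have $\mathcal J^{i-1}N(x)\ll x^n$, and so
\[
0\le\mathcal J^iN(H)-\mathcal J^iN(H_v)\ll H_{v+1}^n-H_v^n\ll1.
\]
Consequently, $\Psi(H)-\Psi(H_v)=N(H)-N(H_v)+O(1)$. As $N$ is non-decreasing, we get
\[
\Psi(H_v)-O(1)\le\Psi(H)\le\Psi(H_{v+1})+O(1).
\]
Hence $\Psi(H)\ll R(H)$ for all $H\ge2$.

Now remove the $k$ factors in \eqref{eqn:Psi} one at a time, using Lemma \ref{lem:ODE}. This is possible because the numbers $n-j$ are distinct and exceed $n/2$. It shows that $N(H)$ is a linear combination of $H^n,\dots,H^{n-k+1}$, up to an error $O(R(H))$. The leading coefficient is $m(B)$ by Theorem \ref{thm:Sets}. The coefficients do not depend on $\varepsilon$, and we finish by letting $\varepsilon$ run through a sequence which tends to zero.
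\end{proof}

\subsection{Proof of Theorem \ref{thm:Ball}}
By Lemma \ref{lem:zeta}, the function $Z_k(\Lambda,s)$ has at most simple poles at $s=n,\dots,n-k+1$. These points exceed $k$, so $\zeta_k$ is finite and positive there. For every $\Lambda\in\cL_n$ and $0\le j\le k-1$, define
\begin{equation}\label{eqn:cj}
c_j(\Lambda)=\frac1{(n-j)\zeta_k(n-j)}\Res_{s=n-j}Z_k(\Lambda,s).
\end{equation}
The following proposition is proved in \S\ref{sec:Nonvanishing}.

\begin{proposition}\label{prop:nonzero}
Each $c_j$ is real-analytic on $\cL_n$ and non-zero almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Ball}]
Apply Theorem \ref{thm:Star} to $B=\{|\omega|\le1\}$, for which $m(B)=a_{n,k}$. For $\Re s>n$,
\[
\mathcal E(\Lambda,1,s)=s\int_0^\infty N_k(\Lambda,H)H^{-s-1}\,dH.
\]
For almost every $\Lambda$, the expansion of $N_k$ continues the right hand side meromorphically to $\Re s>n/2$, with residue $(n-j)c_j(\Lambda,B)$ at $s=n-j$. By \eqref{eqn:ZE}, we conclude that $c_j(\Lambda,B)=c_j(\Lambda)$. The theorem now follows from Proposition \ref{prop:nonzero}.
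\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:Lp}]
Let $k\ge2$. If $p>p_0$, let $f$ be the indicator function of $\{|\omega|\le H\}$. Then $\|f\|_p\ll H^{n/p}=o(H^{n-1})$. On the other hand, Theorem \ref{thm:Ball} and Fatou's lemma give $\|\widehat f-\int f\,dm\|_p\gg H^{n-1}$ for large $H$.

If $p=p_0$, let $f(\omega)=|\omega|^{1-n}$ for $1<|\omega|\le H$, and $f=0$ elsewhere. Then $\|f\|_p\ll(\log H)^{1/p}$. By Theorem \ref{thm:Ball} and partial summation, for almost every $\Lambda$,
\[
\widehat f(\Lambda)-\int_{\cC} f\,dm=(n-1)c_1(\Lambda)\log H+O_\Lambda(1).
\]
By Fatou's lemma, the $L^p$-norm of the left hand side is $\gg\log H$ for large $H$.
\end{proof}

\section{Non-vanishing of the Secondary Terms}\label{sec:Nonvanishing}

The argument in this section is the usual computation of a constant term. It uses Theorem \ref{thm:Equi} and Lemma \ref{lem:zeta}, and none of the results of \S\ref{sec:Rogers} or \S\ref{sec:Counting}.

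\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
\textbf{Step 1: Analyticity.} For $\omega\in\cC$, the function $g\mapsto|g\omega|^{-s}$ on $\SO(n)\backslash G$ is a translate of a character of the Iwasawa torus. It is therefore an eigenfunction of the Laplace--Beltrami operator $\Delta$, with an eigenvalue $\lambda(s)$ which is a polynomial in $s$ and does not depend on $\omega$. Hence
\[
\big(\Delta-\lambda(s)\big)P(s)Z_k(g\Z^n,s)=0
\]
in the sense of distributions when $\Re s>n$. By Lemma \ref{lem:zeta}, this identity holds for all $s$. Taking $s=n-j$, we see that $c_j$ is a continuous solution of an elliptic equation with analytic coefficients, so it is real-analytic. Since $\cL_n$ is connected, it remains to show that $Z_k(\Lambda,s)$ has a pole at $s=n-j$ for at least one $\Lambda$.

\medskip
\textbf{Step 2: The constant term.} Let $k\ge2$. Fix a unimodular lattice $\Lambda_1$ in $\mathbf e_1^\perp\cong\R^{n-1}$ and a number $y>0$, and put $\Lambda'=y^{-1/(n-1)}\Lambda_1$. For $x$ in the compact torus $\Hom(\Lambda',\R/\Z)$, let
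\[
\Lambda_{x}=\{ty\mathbf e_1+\mathbf v:\mathbf v\in\Lambda',\ t\equiv x(\mathbf v)\bmod 1\}\in\cL_n.
\]
Let $C(y,s)$ be the average of $Z_k(\Lambda_x,s)$ over $x$. By Lemma \ref{lem:zeta}, it is meromorphic in $s$, and its residues are the averages of those of $Z_k(\Lambda_x,s)$. To compute it for $\Re s>n$, we sort the sublattices $L\subseteq\Lambda_x$ by their projection $L'\subseteq\Lambda'$.

Suppose that $L\cap\R\mathbf e_1=\Z\,dy\mathbf e_1$ with $d\ge1$. Then $L'$ has rank $k-1$. There are $d^{k-1}$ such $L$ for given $d$ and $L'$, each of covolume $dy\operatorname{covol}(L')$. These sublattices contribute $\zeta(s-k+1)y^{-s}Z_{k-1}(\Lambda',s)$.

Suppose that $L\cap\R\mathbf e_1=0$. Then $L'$ has rank $k$, and $L$ corresponds to a lift $z\in\Hom(L',\R)$ of $x|_{L'}$. Its covolume is $\operatorname{covol}(L')(1+y^2|z|^2)^{1/2}$. The restriction $x|_{L'}$ is uniformly distributed, and $\Hom(L',\Z)$ has covolume $\operatorname{covol}(L')^{-1}$. After averaging over $x$, these sublattices contribute
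\[
y^{-k}Z_k(\Lambda',s-1)\int_{\R^k}(1+|z|^2)^{-s/2}\,dz.
\]

Rescaling $\Lambda'$ to $\Lambda_1$, we obtain
\[
C(y,s)=y^{\alpha(s)}\zeta(s-k+1)Z_{k-1}(\Lambda_1,s)+y^{\beta(s)}Q(s),
\]
where $Q$ does not depend on $y$, and
\[
\alpha(s)=-\frac{s(n-k)}{n-1},\qquad\beta(s)=-\frac{k(n-s)}{n-1}.
\]
Eliminating $Q$ between $y=1$ and $y=2$ gives an identity of meromorphic functions,
\begin{equation}\label{eqn:constant}
C(2,s)-2^{\beta(s)}C(1,s)=\big(2^{\alpha(s)}-2^{\beta(s)}\big)\zeta(s-k+1)Z_{k-1}(\Lambda_1,s).
\end{equation}

\medskip
\textbf{Step 3: Induction.} We prove the existence of the pole by induction on $j$, for all $n$ and $k$ simultaneously. For $j=0$, it follows from Theorem \ref{thm:Equi} with $\Lambda=\Z^n$.

Let $1\le j\le k-1$. By the induction hypothesis for $(n-1,k-1,j-1)$, we can choose $\Lambda_1$ such that $Z_{k-1}(\Lambda_1,s)$ has a pole at $s=n-j$. At this point $\alpha\ne\beta$, because $(n-j)(n-k)>kj$. Moreover, $\zeta(n-j-k+1)$ is finite and positive, because $n-j-k+1\ge2$. So the right hand side of \eqref{eqn:constant} has a pole at $s=n-j$. Hence $C(1,s)$ or $C(2,s)$ has a pole there, and therefore so does $Z_k(\Lambda_x,s)$ for some $y\in\{1,2\}$ and some $x$.
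\end{proof}

\end{document}
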